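\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Ex1*}{Example 1}
\newtheorem*{Ex2*}{Example 2}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathscr D}
\newcommand{\HH}{\mathscr H}
\newcommand{\NN}{\mathscr N}
\newcommand{\RRR}{\mathscr R}
\newcommand{\SSS}{\mathscr S}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ec}{\mathbf e_c}
\newcommand{\SL}{\operatorname{SL}(2,\Z)}
\newcommand{\GL}{\operatorname{GL}(2,\Z)}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

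\title[Periodic points of the even and backward Gauss shifts]{A short proof of the equidistribution of periodic points of the even and backward Gauss shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boca and Siskaki proved that the periodic points of length at most $R$ of the even and of the backward continued fraction maps are equidistributed, with error term $O(e^{(3/4+\varepsilon)R})$. This note gives a short proof of both theorems, with the same error term and uniformity. They are deduced from a single count of hyperbolic matrices in $\Gamma_0(q)$, $q\in\{1,2\}$, with fixed points in given intervals. The only non-elementary input is the Weil bound for Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

Each continued fraction algorithm comes with a map that deletes the first digit, its Gauss shift. The periodic points of this map are quadratic irrationals (QIs). One orders them by the lengths of the corresponding closed geodesics, and asks whether they are distributed according to the invariant measure of the shift.

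For the regular continued fraction this was shown by Pollicott (\cite{Po}, see also \cite{Fa,Ke}) by means of transfer operators. A number theoretical approach starts from the correspondence between periodic points and integer matrices of Kallies, \"Ozl\"uk, Peter and Snyder (\cite{KO}). Using Kloosterman sums, Boca (\cite{Bo}) counted the points of length at most $R$ with error $O_\varepsilon(e^{(7/8+\varepsilon)R})$, and Ustinov (\cite{Us}) proved their equidistribution with error $O_\varepsilon(e^{(3/4+\varepsilon)R})$. Later work covered the Farey map (Heersink, \cite{He}), the even and backward continued fractions (Boca and Siskaki, \cite{BS}), and the odd continued fraction (Siskaki, \cite{Si}).

Our purpose is to give a simpler proof of the main results of \cite{BS}. To state them, consider the sets of even and of backward digits
\begin{equation*}
\DD_E:=\{(k,e)\mid k\in 2\N,\ e=\pm1\},\qquad \DD_B:=\{(k,-1)\mid k\in\N,\ k\geq 2\},
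\end{equation*}
where $\N=\{1,2,\ldots\}$. Let $X\in\{E,B\}$. An irrational $u>1$ can be written in exactly one way as
\begin{equation}\label{eq1.1}
u=k+\frac{e}{v}=M(k,e)v,\qquad (k,e)\in\DD_X,\quad v>1,\qquad M(k,e):=\begin{pmatrix} k & e\\ 1 & 0\end{pmatrix}.
\end{equation}
We call $(k,e)$ the first digit of $u$, and define the Gauss shift by $T_X(u):=v$. The maps $T_E$ and $T_B$ preserve the infinite measures $d\mu_E=\frac{2\,du}{u^2-1}$ and $d\mu_B=\frac{du}{u(u-1)}$ respectively. If $(k_i,e_i)$ is the first digit of $T_X^{i-1}(u)$, put
\begin{equation*}
\Omega_n(u):=M(k_1,e_1)\cdots M(k_n,e_n).
\end{equation*}
Let $\rr$ denote the spectral radius. The \emph{length} of a periodic point $\omega$ of $T_X$ with least period $n$ is
\begin{equation*}
\varrho_X(\omega):=2\log\rr(\wO_X(\omega)),\qquad\mbox{where}\quad
\wO_X(\omega):=\begin{cases}\Omega_n(\omega) & \mbox{if $\det\Omega_n(\omega)=+1$,}\\ \Omega_n(\omega)^2 & \mbox{if $\det\Omega_n(\omega)=-1$.}\end{cases}
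\end{equation*}
A QI $\omega>1$ with conjugate $\omega^*$ is \emph{$E$-reduced} if $-1<\omega^*<1$, and \emph{$B$-reduced} if $0<\omega^*<1$. The set $\RRR_X$ of $X$-reduced QIs equals the set of periodic points of $T_X$. This known fact (\cite{Za,KL,BM,BS}) is reproved in Proposition \ref{prop5}.

The two theorems below are Theorems 1 and 4 of \cite{BS}. In both, $R\geq 0$ and $\varepsilon>0$ are arbitrary, and $\beta,\beta_1,\beta_2$ may be infinite.

\begin{theorem}\label{thm1}
Let $\alpha,\beta_1,\beta_2\geq1$ and $(\alpha,\beta_1)\neq(1,1)$. The number of $\omega\in\RRR_E$ such that $\varrho_E(\omega)\leq R$, $\omega\geq\alpha$ and $-\frac1{\beta_2}\leq\omega^*\leq\frac1{\beta_1}$ is
\begin{equation*}
\frac{e^R}{\pi^2}\log\bigg(\frac{\alpha+1/\beta_2}{\alpha-1/\beta_1}\bigg)+O_{\alpha,\beta_1,\varepsilon}(e^{(3/4+\varepsilon)R}).
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm2}
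Let $\alpha,\beta\geq1$ and $(\alpha,\beta)\neq(1,1)$. The number of $\omega\in\RRR_B$ such that $\varrho_B(\omega)\leq R$, $\omega\geq\alpha$ and $0<\omega^*\leq\frac1\beta$ is
\begin{equation*}
\frac{e^R}{2\zeta(2)}\log\bigg(\frac{\alpha}{\alpha-1/\beta}\bigg)+O_{\alpha,\beta,\varepsilon}(e^{(3/4+\varepsilon)R}).
\end{equation*}
\end{theorem}

The choice $\beta=\beta_1=\beta_2=1$ gives equidistribution with respect to $\mu_E$ and $\mu_B$.

\begin{cor}\label{cor3}
Put $C_E:=1/\pi^2$ and $C_B:=3/\pi^2$. If $X\in\{E,B\}$ and $\alpha>1$, then
\begin{equation*}
\big|\{\omega\in\RRR_X\mid \omega\geq\alpha,\ \varrho_X(\omega)\leq R\}\big|=C_X\,\mu_X([\alpha,\infty))\,e^R+O_{\alpha,\varepsilon}(e^{(3/4+\varepsilon)R}).
\end{equation*}
\end{cor}

We keep the general plan of \cite{KO,Bo,Us,BS}: pass from periodic points to matrices, count these as points on modular hyperbolas, and discard proper powers. Three changes remove most of the work.

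First, we select matrices by their fixed points and use the lower left entry $c$ as the modulus. Up to sign and an error less than $1$, the diagonal entries are $c$ times the fixed points. The matrices to be counted are therefore trapped between two nearly equal trapezoids. No convergents or Galois formula are needed, and neither is the analysis of exceptional matrices in \cite[Section 8]{BS}.

Second, the map $u\mapsto\frac{u+1}{2}$ sends $\RRR_E$ onto $\RRR_B$ and conjugates the theta group to $\Gamma_0(2)$. The conjugacy of these groups is classical. Its effect here is that one count replaces the five in \cite[Sections 6 and 7]{BS}, where the even case is split according to sign and parity.

Third, we sum over the modulus before integrating. The main term then comes directly from Mertens' estimate for $\sum_{c\leq x}\varphi(c)$. This replaces the nine totient sums and the contour integration of \cite[Section 5]{BS}. A shortcut avoiding that contour integration is mentioned in \cite[Remark 6]{BS}, but it weakens the exponent from $3/4$ to $7/8$.

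Two of our lemmas are versions of known ones. Lemma \ref{lem4} is the usual Euclidean descent (compare \cite[Proposition 3.2]{BV} and \cite[Proposition 17, Lemma 28]{BS}). Lemma \ref{lem7} is a variant of \cite[Lemma 2]{Us}, and the idea of treating a slanted edge by finite Fourier analysis is Ustinov's. Both are proved in full. Apart from textbook facts, we quote only the Weil bound \eqref{eq3.1}, on which \cite{BS} also rests.

\section{Even and backward continued fractions}\label{sect2}

This section matches periodic points with matrices, for the two algorithms at once.

\subsection{Hyperbolic matrices}
We call $\sigma=\smat{a}{b}{c}{d}$ \emph{hyperbolic} if $\sigma\in\SL$ and $a+d>2$; negative traces are excluded. Since $(a+d)^2-4$ is not a square, the eigenvalues $\lambda=\rr(\sigma)>2$ and $\lambda^{-1}$ are conjugate QIs. In particular $c\neq0$. The corresponding eigenvectors are $\binom{\sigma_+}{1}$ and $\binom{\sigma_-}{1}$, where $c\sigma_\pm+d=\lambda^{\pm1}$. Thus $\sigma_+$ and $\sigma_-=\sigma_+^*$ are the two fixed points of $\sigma$. Using $a+d=\lambda+\lambda^{-1}$ we obtain
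\begin{equation}\label{eq2.1}
a=c\sigma_++\lambda^{-1},\qquad d=-c\sigma_-+\lambda^{-1},\qquad c(\sigma_+-\sigma_-)=\lambda-\lambda^{-1}.
\end{equation}

\subsection{Reduced quadratic irrationals}
Let $\widetilde\Theta$ be the group of matrices in $\GL$ congruent to $\smat1001$ or $\smat0110$ modulo $2$, and let $\Theta:=\widetilde\Theta\cap\SL$ be the theta group. From now on we omit the subscript $X$, and set
\begin{equation*}
(q,G):=\begin{cases}(2,\widetilde\Theta) & \mbox{in case $E$,}\\ (1,\SL) & \mbox{in case $B$,}\end{cases}\qquad\quad V:=[1-q,1).
\end{equation*}
In both cases $M(k,e)\in G$ for $(k,e)\in\DD$, and $\RRR$ is the set of QIs $\omega>1$ with $\omega^*\in V$.

\begin{lemma}\label{lem4}
Let $\sigma=\smat abcd\in G$ with $c\geq1$ and $-d/c\in V$. If $u,v>1$ are irrational and $u=\sigma v$, then $\sigma=\Omega_m(u)$ and $v=T^m(u)$ for some $m\geq1$.
\end{lemma}

\begin{proof}
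We use induction on $c$. Note that $|d|<c$, because $c+d$ is odd in case $E$.

Suppose $d=0$. Then $c=1$, $b=-\det\sigma$ and $u=a+b/v$. In case $B$ we have $b=-1$ and $a>u>1$. In case $E$ the integer $a$ is even and $a>u-1>0$. So $(a,b)\in\DD$, and uniqueness in \eqref{eq1.1} gives the claim with $m=1$.

Suppose $d\neq0$ and let $e:=\operatorname{sgn}d$, which is $-1$ in case $B$. As $V$ is half-open of length $q$, there is $k\in q\Z$ with $k-c/|d|\in V$. From $c/|d|>1$ we get $k>2-q$, so $(k,e)\in\DD$. The matrix $\sigma':=\sigma M(k,e)^{-1}\in G$ has bottom row $(c',d')=(|d|,\,c-k|d|)$, so $1\leq c'<c$ and $-d'/c'\in V$. Moreover $u=\sigma'v'$, where $v':=k+e/v>1$. By induction, $\sigma'=\Omega_m(u)$ and $v'=T^m(u)$ for some $m$. By \eqref{eq1.1}, $v'$ has first digit $(k,e)$ and $T(v')=v$. Hence $\sigma=\Omega_{m+1}(u)$ and $v=T^{m+1}(u)$.
\end{proof}

Let $\HH$ be the set of hyperbolic $\sigma\in G$ with $\sigma_+\in\RRR$.

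\begin{proposition}\label{prop5}
The set of periodic points of $T$ is $\RRR$. The map $(\omega,j)\mapsto\sigma=\wO(\omega)^j$ is a bijection from $\RRR\times\N$ onto $\HH$, and
\begin{equation}\label{eq2.2}
\sigma_+=\omega,\qquad \sigma_-=\omega^*,\qquad 2\log\rr(\sigma)=j\varrho(\omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega$ be periodic with least period $n$. In the situation of \eqref{eq1.1} we have $M(k,e)\binom v1=v\binom u1$. So $\binom\omega1$ is an eigenvector of $\Omega_n(\omega)$ with eigenvalue $T(\omega)\cdots T^n(\omega)>1$. It follows that $\sigma=\wO(\omega)^j$ is hyperbolic and satisfies \eqref{eq2.2}. In particular $\sigma$ determines $(\omega,j)$. For each $(k,e)\in\DD$, the map $M(k,e)^{-1}:x\mapsto e/(x-k)$ sends the closure $\overline V$ continuously into itself. Hence so does $\sigma^{-1}$, which therefore has a fixed point in $\overline V$. This point is not $\omega$, so it is $\omega^*$. Thus $\omega\in\RRR$ and $\sigma\in\HH$.

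Next let $\sigma=\smat abcd\in\HH$ and $\omega:=\sigma_+$. By \eqref{eq2.1} we have $c\geq1$ and $-d=\lfloor c\omega^*\rfloor$. Since $c\omega^*$ lies in $cV=[c(1-q),c)$, so does $-d$. Lemma \ref{lem4} with $u=v=\omega$ gives $\sigma=\Omega_m(\omega)$ and $T^m(\omega)=\omega$. So $\omega$ is periodic, its least period $n$ divides $m$, and $\sigma=\Omega_n(\omega)^{m/n}$. As $\det\sigma=1$, this is a positive power of $\wO(\omega)$.

It remains to see that every $\omega\in\RRR$ equals $\sigma_+$ for some hyperbolic $\sigma\in G$. Write $A\omega^2+B\omega+C=0$ with $A,B,C\in\Z$ and $A>0$, and put $\Delta:=B^2-4AC$. Then $2A\omega+B=\sqrt\Delta$, since $\omega>\omega^*$. Take a solution $t,s\in\N$ of Pell's equation $t^2-\Delta s^2=1$. The matrix $\smat{t-Bs}{-2Cs}{2As}{t+Bs}$ has determinant $1$ and even off-diagonal entries, so it lies in $G$. It multiplies $\binom\omega1$ by $t+s\sqrt\Delta>1$, as required.
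\end{proof}

\section{Two estimates involving Euler's totient and Kloosterman sums}\label{sect3}

The first lemma of this section will supply the main term, and the second the error term. Put $\kappa_1:=3/\pi^2=1/(2\zeta(2))$ and $\kappa_2:=1/\pi^2$.

\begin{lemma}\label{lem6}
For $q\in\{1,2\}$ and all $x>0$,
\begin{equation*}
\Phi_q(x):=\sum_{1\leq c\leq x,\ q\mid c}\varphi(c)=\kappa_qx^2+O(x^{3/2}).
\end{equation*}
\end{lemma}

\begin{proof}
For $q=1$ this is trivial if $x<2$, and otherwise is weaker than Mertens' estimate $\Phi_1(x)=\kappa_1x^2+O(x\log x)$ (\cite[Theorem 330]{HW}). Since $\varphi(2m)$ is $\varphi(m)$ for odd $m$ and $2\varphi(m)$ for even $m$, we have $\Phi_2(x)=\Phi_1(x/2)+\Phi_2(x/2)$. Hence $\Phi_2(x)=\sum_{j\geq1}\Phi_1(x/2^j)=\frac13\kappa_1x^2+O(x^{3/2})$.
\end{proof}

For $c\in\N$ write $\ec(x):=\exp(2\pi ix/c)$, and let $\tau(c)\ll_\varepsilon c^\varepsilon$ be the number of divisors of $c$. The Weil bound (\cite{We,Es}, see \cite[Corollary 11.12]{IK}) states that, for all $m,n\in\Z$,
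\begin{equation}\label{eq3.1}
|K(m,n;c)|\leq\tau(c)\,(m,n,c)^{1/2}c^{1/2},\qquad\mbox{where}\quad K(m,n;c):=\sum_{\substack{x,y\bmod c\\ xy\equiv1\bmod c}}\ec(mx+ny).
\end{equation}
For $P\subset\R^2$, let $\NN_c(P)$ be the number of $(a,d)\in P\cap\Z^2$ with $ad\equiv1\pmod c$.

\begin{lemma}\label{lem7}
Let $A,B\in\R$ and let $D$ be a possibly empty interval. Suppose that
\begin{equation*}
P=\{(x,y)\in\R^2\mid x\geq A,\ y\in D,\ x+y\leq B\}
\end{equation*}
lies in a product of two intervals of length $L\geq c$. Then
\begin{equation*}
\NN_c(P)=\frac{\varphi(c)}{c^2}\Area(P)+O_\varepsilon(Lc^{-1/2+\varepsilon}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $m,n$ range over the integers in $(-c/2,c/2]$. By orthogonality,
\begin{equation*}
\NN_c(P)=\frac1{c^2}\sum_{m,n}K(-m,-n;c)F(m,n),\qquad F(m,n):=\sum_{(a,d)\in P\cap\Z^2}\ec(ma+nd).
\end{equation*}
We have $K(0,0;c)=\varphi(c)$, and $F(0,0)=\Area(P)+O(L)$ because $P$ is convex. So the term $m=n=0$ gives the main term, with error $O(L/c)$.

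If $I$ is a set of at most $L+1$ consecutive integers, let $f_I(n):=|\sum_{d\in I}\ec(nd)|$. This function has period $c$. From $|1-\ec(n)|\geq4|n|/c$ we get
\begin{equation*}
f_I(n)\leq\frac{c}{2|n|}\quad(0<|n|\leq c/2),\qquad\quad \sum_nf_I(n)\ll L\log 2c.
\end{equation*}
For $m=0$ and $n\neq0$ we sum over $d$ first, and find $|F(0,n)|\ll Lc/|n|$. For $m\neq0$ we sum over $a$ first. Here $d$ runs over $I:=\{d\in D\cap\Z\mid d\leq\lfloor B\rfloor-\lceil A\rceil\}$, and $a$ runs from $\lceil A\rceil$ to $\lfloor B\rfloor-d$. The two ends of the geometric progression give
\begin{equation*}
|F(m,n)|\leq\frac{f_I(n)+f_I(n-m)}{|1-\ec(m)|},\qquad\mbox{and so}\qquad\sum_n|F(m,n)|\ll\frac{Lc\log2c}{|m|}.
\end{equation*}
Now apply \eqref{eq3.1}, with $(0,n,c)=(n,c)$ in the first case and $(m,n,c)\leq(m,c)$ in the second. The terms other than $m=n=0$ contribute
\begin{equation}\label{eq3.2}
\ll\frac{L\tau(c)\log2c}{c^{1/2}}\sum_{h=1}^c\frac{(h,c)^{1/2}}{h}\ll\frac{L\tau(c)\log^22c}{c^{1/2}}\sum_{\ell\mid c}\ell^{-1/2},
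\end{equation}
where we grouped the $h$ according to $\ell=(h,c)$. The last sum is at most $\tau(c)$, and the lemma follows.
\end{proof}

\section{Counting the matrices in the sets $\SSS_q(Q;N)$}\label{sect4}

Here we carry out the count on which both theorems depend. Let $q\in\{1,2\}$, let $\Gamma_0(q)$ be the group of $\smat abcd\in\SL$ with $q\mid c$, and let
\begin{equation}\label{eq4.1}
Q=[\alpha,\infty)\times[v_0,v_1],\qquad 0\leq v_0\leq v_1\leq1\leq\alpha,\qquad\eta:=\alpha-v_1>0.
\end{equation}
Define
\begin{equation*}
\begin{split}
\SSS_q(Q;N)&:=\{\sigma\in\Gamma_0(q)\ \mbox{hyperbolic}\mid(\sigma_+,\sigma_-)\in Q,\ \rr(\sigma)\leq N\},\\
\nu(Q)&:=\iint_Q\frac{du\,dv}{(u-v)^2}=\log\bigg(\frac{\alpha-v_0}{\alpha-v_1}\bigg).
\end{split}
\end{equation*}

\begin{proposition}\label{prop8}
For $N\geq1$ we have $|\SSS_q(Q;N)|=\kappa_q\,\nu(Q)N^2+O_{\eta,\varepsilon}(N^{3/2+\varepsilon})$.
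\end{proposition}

\begin{proof}
For $c\in\N$ and $t\in\{-1,0,1\}$ consider the regions, increasing with $t$,
\begin{equation*}
P_c(t):=\{(x,y)\mid x\geq\alpha c-t,\ \ -v_1c-t\leq y\leq-v_0c+t,\ \ x+y\leq N+t\}.
\end{equation*}
If $\smat abcd\in\SSS_q(Q;N)$, then \eqref{eq2.1} and $0<\lambda^{-1}<1$ show that $1\leq c\leq N/\eta$ and $(a,d)\in P_c(1)$. Also $ad\equiv1\pmod c$, and $b$ is determined by $a,c,d$.

Conversely, let $c\in q\N$, and let $(a,d)\in P_c(-1)\cap\Z^2$ satisfy $ad\equiv1\pmod c$. Taking $b:=(ad-1)/c$ we get a matrix $\sigma\in\Gamma_0(q)$. It is hyperbolic, because $a+d\geq\eta c+2$. We have $\rr(\sigma)<a+d\leq N$, and \eqref{eq2.1} gives $(\sigma_+,\sigma_-)\in Q$. Therefore
\begin{equation}\label{eq4.2}
\sum_{c\leq N/\eta,\ q\mid c}\NN_c(P_c(-1))\ \leq\ |\SSS_q(Q;N)|\ \leq\sum_{c\leq N/\eta,\ q\mid c}\NN_c(P_c(1)).
\end{equation}

Put $L:=N+N/\eta+2$. For $c\leq N/\eta$ the three regions lie in the square $[0,L]\times[1-L,1]$. Their areas differ by $O(L)$, since $P_c(1)\setminus P_c(-1)$ is covered by four strips of width at most $2$. Lemma \ref{lem7} thus gives
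\begin{equation*}
\NN_c(P_c(\pm1))=\frac{\varphi(c)}{c^2}\Area(P_c(0))+O_\varepsilon(Lc^{-1/2+\varepsilon}).
\end{equation*}
We insert this in \eqref{eq4.2}. As $P_c(0)$ is empty for $c>N/\eta$, the result is
\begin{equation*}
|\SSS_q(Q;N)|=\sum_{c\in q\N}\frac{\varphi(c)}{c^2}\Area(P_c(0))+O_{\eta,\varepsilon}(N^{3/2+\varepsilon}).
\end{equation*}

The substitution $(x,y)=(cu,-cv)$ shows that $c^{-2}\Area(P_c(0))$ is the area of the set of $(u,v)\in Q$ with $c\leq N/(u-v)$. Summing under the integral sign and applying Lemma \ref{lem6}, we find
\begin{equation*}
\begin{split}
\sum_{c\in q\N}\frac{\varphi(c)}{c^2}\Area(P_c(0))&=\iint_Q\Phi_q\bigg(\frac N{u-v}\bigg)\,du\,dv\\
&=\kappa_q\,\nu(Q)N^2+O\bigg(N^{3/2}\iint_Q\frac{du\,dv}{(u-v)^{3/2}}\bigg).
\end{split}
\end{equation*}
The last integral is at most $\int_0^1\int_1^\infty(u-v)^{-3/2}\,du\,dv=4$.
\end{proof}

\section{Distribution of $E$-reduced and $B$-reduced quadratic irrationals}\label{sect5}

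We now combine Propositions \ref{prop5} and \ref{prop8}, with $q$ and $G$ as in Section \ref{sect2}.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $Q:=[\alpha,\infty)\times[v_0,v_1]$, where $[v_0,v_1]$ is $[-\frac1{\beta_2},\frac1{\beta_1}]$ in case $E$ and $[0,\frac1\beta]$ in case $B$. By hypothesis $\eta:=\alpha-v_1>0$. The number $\nu(Q)$, defined by the same integral as before, is the logarithm appearing in the theorem, and $\nu(Q)\leq2/\eta$. Put
\begin{equation*}
\begin{split}
r(R)&:=\big|\{\omega\in\RRR\mid(\omega,\omega^*)\in Q,\ \varrho(\omega)\leq R\}\big|,\\
H(R)&:=\big|\{\sigma\in G\ \mbox{hyperbolic}\mid(\sigma_+,\sigma_-)\in Q,\ \rr(\sigma)\leq e^{R/2}\}\big|.
\end{split}
\end{equation*}
The quantity to be estimated is $r(R)$.

In case $B$ we have $H(R)=|\SSS_1(Q;e^{R/2})|$. In case $E$ let $g:=\smat1102$, so that $gu=\frac{u+1}2$ and
\begin{equation*}
g\begin{pmatrix}a&b\\c&d\end{pmatrix}g^{-1}=\begin{pmatrix}a+c&\frac12(b+d-a-c)\\2c&d-c\end{pmatrix}.
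\end{equation*}
The right side lies in $\Gamma_0(2)$ exactly when $a,b,c,d$ are integers with $ad-bc=1$ and $a+b+c+d$ even. Among the six invertible matrices modulo $2$, only $\smat1001$ and $\smat0110$ have even entry sum. Hence $g\Theta g^{-1}=\Gamma_0(2)$. Conjugation preserves eigenvalues and replaces $\sigma_\pm$ by $g\sigma_\pm$. So $H(R)=|\SSS_2(Q';e^{R/2})|$, where $Q':=(g\times g)(Q)$. This set has the form \eqref{eq4.1} with $\eta/2$ in place of $\eta$, and $\nu(Q')=\nu(Q)$. In both cases Proposition \ref{prop8} yields
\begin{equation}\label{eq5.1}
H(R)=\kappa_q\,\nu(Q)\,e^R+O_{\eta,\varepsilon}(e^{(3/4+\varepsilon)R}).
\end{equation}

Every matrix counted by $H(R)$ lies in $\HH$, so Proposition \ref{prop5} gives $H(R)=\sum_{j\geq1}r(R/j)$. The terms with $j>R$ vanish, because $\varrho(\omega)>2\log2>1$ for all $\omega\in\RRR$. Hence, by \eqref{eq5.1},
\begin{equation*}
0\leq H(R)-r(R)\leq R\,r(R/2)\leq R\,H(R/2)\ll_\eta Re^{R/2}.
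\end{equation*}
Thus \eqref{eq5.1} also holds with $r(R)$ in place of $H(R)$. Since $\eta$ depends only on $(\alpha,\beta_1)$, respectively on $(\alpha,\beta)$, both theorems follow.
\end{proof}

\begin{remark}\label{rem9}
The factor $e^{\varepsilon R}$ can be replaced by a power of $R$. Writing $c=\ell m$, we see that the sum of \eqref{eq3.2} over $c\leq L$ is
\begin{equation*}
\ll L\log^2 2L\sum_{\ell\leq L}\frac{\tau(\ell)}{\ell}\sum_{m\leq L/\ell}\frac{\tau(m)}{m^{1/2}}\ll L^{3/2}\log^32L.
\end{equation*}
All other errors in the proof are smaller. So for $R\geq1$ both theorems hold with error $O_\eta(R^3e^{3R/4})$.
\end{remark}

\section*{Appendix}

Two examples, not needed for the proofs, show that the bijection $g:\RRR_E\to\RRR_B$ may or may not preserve length.

\begin{Ex1*}
The number $\omega=\frac{1+\sqrt5}2$ has even period $(2,-1),(2,1)$, and $\wO_E(\omega)=\smat{13}{8}{8}{5}$. Its image $g\omega=\frac{3+\sqrt5}4$ has backward period $(2,-1),(2,-1),(2,-1),(6,-1)$. Here $\wO_B(g\omega)=\smat{21}{-4}{16}{-3}=g\,\wO_E(\omega)g^{-1}$, so $\varrho_E(\omega)=\varrho_B(g\omega)$.
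\end{Ex1*}

\begin{Ex2*}
The number $\omega=2+\sqrt5$ has even period $(4,1)$, and $\wO_E(\omega)=\smat{17}{4}{4}{1}$. Its image $g\omega=\frac{3+\sqrt5}2$ has $\wO_B(g\omega)=M(3,-1)\notin\Gamma_0(2)$. Here $g\,\wO_E(\omega)g^{-1}=\smat{21}{-8}{8}{-3}=M(3,-1)^3$, so $\varrho_E(\omega)=3\varrho_B(g\omega)$.
\end{Ex2*}

\begin{thebibliography}{99}

\bibitem{Bo} F. P. Boca, \emph{Products of matrices $\smat1101$ and $\smat1011$ and the distribution of reduced quadratic irrationals}, J. Reine Angew. Math. \textbf{606} (2007), 149--165.

\bibitem{BM} F. P. Boca and C. Merriman, \emph{Coding of geodesics on some modular surfaces and applications to odd and even continued fractions}, Indag. Math. \textbf{29} (2018), 1214--1234.

\bibitem{BS} F. P. Boca and M. Siskaki, \emph{Distribution of periodic points of certain Gauss shifts with infinite invariant measure}, arXiv:2008.00050.

\bibitem{BV} F. P. Boca and J. Vandehey, \emph{On certain statistical properties of continued fractions with even and with odd partial quotients}, Acta Arith. \textbf{156} (2012), 201--221.

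\bibitem{Es} T. Estermann, \emph{On Kloosterman's sum}, Mathematika \textbf{8} (1961), 83--86.

\bibitem{Fa} C. Faivre, \emph{Distribution of L\'evy constants for quadratic numbers}, Acta Arith. \textbf{61} (1992), 13--34.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{He} B. Heersink, \emph{Distribution of the periodic points of the Farey map}, with an appendix by F. P. Boca, B. Heersink and C. Merriman, arXiv:1704.08971.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{KO} J. Kallies, A. \"Ozl\"uk, M. Peter and C. Snyder, \emph{On asymptotic properties of a number theoretic function arising out of a spin chain model in statistical mechanics}, Comm. Math. Phys. \textbf{222} (2001), 9--43.

\bibitem{Ke} D. Kelmer, \emph{Quadratic irrationals and linking numbers of modular knots}, J. Mod. Dyn. \textbf{6} (2012), 539--561.

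\bibitem{KL} C. Kraaikamp and A. Lopes, \emph{The theta group and the continued fraction expansion with even partial quotients}, Geom. Dedicata \textbf{59} (1996), 293--333.

\bibitem{Po} M. Pollicott, \emph{Distribution of closed geodesics on the modular surface and quadratic irrationals}, Bull. Soc. Math. France \textbf{114} (1986), 431--446.

\bibitem{Si} M. Siskaki, \emph{Distribution of the reduced quadratic irrationals arising from the odd continued fraction expansion}, arXiv:2103.15962.

\bibitem{Us} A. V. Ustinov, \emph{Spin chains and Arnold's problem on the Gauss--Kuz'min statistics for quadratic irrationals}, Sb. Math. \textbf{204} (2013), 762--779.

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{Za} D. B. Zagier, \emph{Zetafunktionen und quadratische K\"orper}, Springer, 1981.

\end{thebibliography}

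\end{document}
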